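\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EROT}{E\!ROT^{\lambda}}
\newcommand{\Had}{\mathcal{D}^H}
\newcommand{\weak}{\xrightarrow{\;\mathcal{D}\;}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Limit Laws for Empirical Entropic Optimal
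Transport on Countable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Hundrieser, Klatt and Munk proved Gaussian limit laws for the
empirical entropic optimal transport plan and value on countable spaces. We
give a short and elementary proof of both. The plan is bilinear in its two
scaling vectors, so its increments obey an exact product rule. This rule makes
the normalized increments relatively compact, and a sign argument identifies
their limit. No operator is inverted and no remainder term is estimated. The
proof needs weaker summability conditions than the original one. It also covers
plans for costs with unbounded variation in both arguments, a case which those
authors left open.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Optimal transport, entropy regularization,
central limit theorem, matrix scaling, Hadamard differentiability

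\noindent\textbf{\textit{MSC 2020 subject classification:}} Primary: 60B12,
60F05, 62E20. Secondary: 90C31

\section{Introduction}

Entropy regularized optimal transport (EROT) is widely used in data analysis
because it can be computed by matrix scaling \citep{Sinkhorn,Cuturi}. In
applications the marginals are usually estimated from samples, and inference
then requires the limit distribution of the resulting error.

Let $\X=\{x_1,x_2,\dots\}$ and $\Y=\{y_1,y_2,\dots\}$ be finite or countable,
let $c\colon\X\times\Y\to\R$ be a cost function and fix $\lambda>0$. For
probability measures $r$ on $\X$ and $s$ on $\Y$, with set of couplings
$\Pi(r,s)$, the \emph{EROT value} is
\begin{equation}\label{eq:EROT}
 \EROT(r,s):=\inf_{\pi\in\Pi(r,s)}\;\sum_{x,y}c(x,y)\pi_{xy}
 +\lambda\sum_{x,y}\pi_{xy}\log\frac{\pi_{xy}}{r_xs_y}.\tag{EROT}
\end{equation}
The minimizer $\pi^\lambda(r,s)$ is the \emph{EROT plan}. We study both objects
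when $r$, $s$ or both are replaced by the empirical measures $\hat r_n$ and
$\hat s_m$ of two independent i.i.d.\ samples of sizes $n$ and $m$.

On finite spaces their limit laws are due to \citet{Bigot} and \citet{Klatt}.
The countable case was treated by \citet*{HKM}, abbreviated HKM
below.\footnote{Numbers of statements refer to the arXiv version dated December
25, 2022.} As in their work, the cost is controlled by \emph{dominating
functions} $c^-_\X\le c^+_\X$ and $c^-_\Y\le c^+_\Y$ with
\begin{equation}\label{eq:dom}
 c_\X^-(x)+c_\Y^-(y)\le c(x,y)\le c_\X^+(x)+c_\Y^+(y).
\end{equation}
They determine the weights
\begin{equation}\label{eq:weights}
 \C_\X:=1+|c_\X^+|+|c_\X^-|,\qquad
 \phi_\X:=\exp\Big(\frac{c_\X^+-c_\X^-}{\lambda}\Big),\qquad
 w_\X:=\C_\X+\phi_\X,
\end{equation}
and likewise $\C_\Y,\phi_\Y,w_\Y$. Under summability conditions, HKM show that
the empirical value is asymptotically normal (their Theorem 3.2). If $\phi_\X$
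is bounded, they also show that the empirical plan has a Gaussian limit in a
weighted $\ell^1$-space (their Theorem 3.5).

The result for the plan is by far the harder one. Its proof inverts the
linearized optimality conditions by a Neumann series in a modified norm. It
then establishes a local Lipschitz bound by means of the finite-dimensional
implicit function theorem, estimates three remainder terms for finitely
supported perturbations, and concludes by approximation (HKM, Appendices D.3, E
and F). We know of no other proof in this generality. The limit theorems of
\citet{GLN} and \citet{Goldfeld} concern smooth costs on compact sets, and those
of \citet{GH} and \citet{AMR} concern bounded costs. These works also linearize
the equations for the dual potentials and invert the linearization.

We prove both theorems of HKM, and our main point is the argument for the plan.
Write $\pi_{xy}=a_xK_{xy}b_y$ with a fixed kernel $0<K\le1$. For a second plan
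$\pi'$ with scaling vectors $a',b'$ we have
\begin{equation}\label{eq:product}
 \pi'_{xy}-\pi_{xy}=(a'_x-a_x)K_{xy}b'_y+a_xK_{xy}(b'_y-b_y).
\end{equation}
This identity has no remainder, and it holds when $\pi'$ has zero rows or
columns, as empirical plans do. Summing over $y$ bounds $a'-a$ coordinatewise in
terms of the change of the first marginal and the single number
$\sum_y|b'_y-b_y|$. That bound gives compactness of the normalized increments,
and differentiability follows. Boundedness of $\phi_\X$ is never used.
Table~\ref{tab} compares the assumptions.

\begin{table}[t]
\centering
\caption{Assumptions for the limit law of the empirical EROT plan. If $\phi_\X$
is bounded, each condition of HKM implies the one to its right.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
 & HKM, Theorem 3.5 & Theorem \ref{thm:plan}\\
\hline
Cost & $\phi_\X$ bounded & no further condition\\
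$r$ sampled & $\sum_x\C_\X(x)\sqrt{r_x}<\infty$
 & $\sum_xw_\X(x)\sqrt{r_x}<\infty$\\
$r$ fixed & $\sum_x\C_\X(x)r_x<\infty$
 & $\sum_xw_\X(x)\phi_\X(x)r_x<\infty$\\
$s$ sampled & $\sum_y\C_\Y(y)\phi_\Y^4(y)\sqrt{s_y}<\infty$
 & $\sum_yw_\Y(y)\sqrt{s_y}<\infty$\\
$s$ fixed & $\sum_y\C_\Y(y)\phi_\Y^4(y)s_y<\infty$
 & $\sum_yw_\Y(y)\phi_\Y(y)s_y<\infty$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} recalls the form of the optimal plan, which is the only
result on optimal transport that we quote. Section~\ref{sec:main} states the
limit laws and derives them by the delta method, and Section~\ref{sec:ex} gives
two examples. The differentiability results are stated in
Section~\ref{sec:sens}, and Section~\ref{sec:disc} closes with a discussion. All
remaining proofs are given in full in the appendix.

\paragraph*{Notation}
The probability measures on $\X$ form the set $\PC(\X)$. For a weight $w\ge1$,
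the space $\ell^1_w$ has norm $\norm{z}_w=\sum_xw(x)|z_x|$, and we omit $w$ if
$w\equiv1$. We write $\ip fz=\sum_xf_xz_x$, $(f\oplus g)_{xy}=f_x+g_y$ and
$(f\otimes g)_{xy}=f_xg_y$. Products and quotients of vectors are
coordinatewise, $\odot$ is the entrywise product of arrays, and
$(Kb)_x=\sum_yK_{xy}b_y$. The marginals of a summable array are its row sums and
its column sums. We use dominated convergence in the following form.
\begin{itemize}
\item[(D)] If $|z_n|\le\zeta_n$ and $(\zeta_n)$ converges in $\ell^1_w$, then
$(z_n)$ has a pointwise convergent subsequence, and every such subsequence
converges in $\ell^1_w$.
\end{itemize}
Indeed, the $z_n$ are bounded in each coordinate and their weighted tails are
uniformly small.

\section{Preliminaries on Entropic Optimal Transport}\label{sec:prelim}

Call $(r,s)$ \emph{admissible} if $\ip{\C_\X}r+\ip{\C_\Y}s<\infty$ for some
collection of dominating functions.

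\begin{proposition}[Form of the EROT plan]\label{prop:structure}
For admissible $(r,s)$, problem \eqref{eq:EROT} has a unique minimizer. It is
given by
\begin{equation}\label{eq:form}
 \pi^\lambda_{xy}
 =\exp\Big(\frac{\alpha_x+\beta_y-c(x,y)}{\lambda}\Big)r_xs_y
\end{equation}
for an $r$-integrable function $\alpha$ and an $s$-integrable function $\beta$,
the EROT potentials. On the supports of $r$ and $s$ they are unique up to a
shift $(\alpha+\eta,\beta-\eta)$ with $\eta\in\R$.
\end{proposition}

This classical fact goes back to \citet{Csiszar}. For nonnegative
$r\otimes s$-integrable costs it is stated in \citet[Theorem 4.2]{Nutz} and
\citet[Section 1]{NW}. We apply it to $c-c_\X^-\oplus c_\Y^-$, which changes the
objective only by a constant.

Inserting \eqref{eq:form} into the objective and into the marginal constraints
gives
\begin{gather}
 \EROT(r,s)=\ip\alpha r+\ip\beta s,\label{eq:value}\\
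 e^{-\alpha_x/\lambda}=\sum_ye^{(\beta_y-c(x,y))/\lambda}s_y,\qquad
 e^{-\beta_y/\lambda}=\sum_xe^{(\alpha_x-c(x,y))/\lambda}r_x.\label{eq:schr}
\end{gather}
Off the supports we take \eqref{eq:schr} as the definition of the potentials,
allowing the value $-\infty$. Then \eqref{eq:schr} holds for all $x$ and $y$.

The next lemma will identify both the limits of plans and the limits of their
difference quotients. It is a variant of the truncation argument commonly used
to show that a coupling of the form \eqref{eq:form} is unique; see
\citet[Section 2]{Nutz}.

\begin{lemma}[Sign lemma]\label{lem:sign}
Let $\xi\in\ell^1(\X\times\Y)$ have zero marginals. If there are real functions
$f,g$ with $\sign\xi_{xy}=\sign(f_x+g_y)$ for all $x,y$, then $\xi=0$.
\end{lemma}

\section{Main Results}\label{sec:main}

Almost surely, the empirical measures are concentrated on the supports of $r$
and $s$, and all plans that occur vanish outside the product of these supports.
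We therefore restrict $\X$ and $\Y$ and assume from now on, without loss of
generality, that \emph{$r$ and $s$ have full support}.

Let $U,V$ be separable Banach spaces and let $T\subseteq U$ be a closed
subspace. A map $\Psi\colon U_0\subseteq U\to V$ is \emph{Hadamard
differentiable} at $z\in U_0$ tangentially to $T$ if there is a bounded linear
map $\Had_{|z}\Psi\colon T\to V$ such that
\[
 \frac{\Psi(z+t_nh_n)-\Psi(z)}{t_n}\to\Had_{|z}\Psi(h)
\]
whenever $0<t_n\to0$, $h_n\to h\in T$ and $z+t_nh_n\in U_0$. For us, $T$ always
consists of the vectors, or pairs of vectors, whose coordinates sum to zero. For
such a map, the delta method \citep[Theorem 3.9.4]{vdVW} states the following.
If $Z_n$ takes values in $U_0$, $\rho_n\to\infty$ and $\rho_n(Z_n-z)\weak Z$
with $Z\in T$ almost surely, then
$\rho_n(\Psi(Z_n)-\Psi(z))\weak\Had_{|z}\Psi(Z)$.

The probabilistic input is the easy half of the weighted Borisov--Dudley--Durst
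theorem (\citealp{DD}; HKM, Lemma 3.1). We include its proof in
Appendix~\ref{app:easy}.

\begin{lemma}\label{lem:clt}
Let $w\ge1$ and $\sum_xw(x)\sqrt{r_x}<\infty$. Then $\ip{w^2}r<\infty$ and
$\sqrt n(\hat r_n-r)\weak G_r$ in $\ell^1_w(\X)$. Here $G_r$ is a tight centered
Gaussian element with covariance $r_x\mathbf 1_{\{x=x'\}}-r_xr_{x'}$, and its
coordinates sum to zero almost surely.
\end{lemma}

Two-sample limits are taken for $\min(n,m)\to\infty$ with
$m/(n+m)\to\delta\in(0,1)$. If Lemma~\ref{lem:clt} applies to both measures,
then
\begin{equation}\label{eq:joint}
 \sqrt{\frac{nm}{n+m}}\,(\hat r_n-r,\;\hat s_m-s)\weak
 \big(\sqrt\delta\,G_r,\sqrt{1-\delta}\,G_s\big)
\end{equation}
in the product of the two weighted spaces, with $G_r$ and $G_s$ independent.

\subsection{Distributional Limits for the Empirical Value}

For the two-sample case we allow a second collection of dominating functions,
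possibly equal to the first. Its weights carry a tilde.

\begin{theorem}[Limit law for the EROT value]\label{thm:value}
Let $c$ satisfy \eqref{eq:dom}, suppose that
\[
 \sum_x\C_\X(x)\sqrt{r_x}<\infty\quad\text{and}\quad
 \sum_y(\C_\Y+\phi_\Y)(y)s_y<\infty,
\]
and let $(\alpha,\beta)$ be EROT potentials for $(r,s)$.
\begin{enumerate}
\item[(i)] (One sample from $r$) As $n\to\infty$,
\[
 \sqrt n\big(\EROT(\hat r_n,s)-\EROT(r,s)\big)\weak
 \mathcal N\big(0,\Var_r[\alpha]\big).
\]
\item[(ii)] (Two samples) If also $\sum_y\tilde\C_\Y(y)\sqrt{s_y}<\infty$ and
$\sum_x(\tilde\C_\X+\tilde\phi_\X)(x)r_x<\infty$, then
\[
 \sqrt{\frac{nm}{n+m}}\big(\EROT(\hat r_n,\hat s_m)-\EROT(r,s)\big)\weak
 \mathcal N\big(0,\delta\Var_r[\alpha]+(1-\delta)\Var_s[\beta]\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), Lemma~\ref{lem:clt} with weight $\C_\X$, Theorem~\ref{thm:dvalue}(i)
with $s_n=s$, and the delta method give the limit $\ip\alpha{G_r}$.

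For (ii), the law of large numbers shows that, with probability tending to one,
$\hat s_m$ lies in the set $\SC$ of Theorem~\ref{thm:dvalue}. Replacing
$\hat s_m$ by $s$ on the complementary event changes no weak limit. Hence
\eqref{eq:joint} with weights $\C_\X,\tilde\C_\Y$, Theorem~\ref{thm:dvalue}(ii)
and the delta method give the limit
$\sqrt\delta\ip\alpha{G_r}+\sqrt{1-\delta}\ip\beta{G_s}$.

As $\alpha/\C_\X$ is bounded, $\ip\alpha{G_r}$ is the weak limit of
$\sqrt n\ip\alpha{\hat r_n-r}$, and $\ip{\alpha^2}r<\infty$. By the classical
central limit theorem its law is $\mathcal N(0,\Var_r[\alpha])$. The same
reasoning applies to $\beta$ in (ii).
\end{proof}

\subsection{Distributional Limits for the Empirical Plan}

We abbreviate by $D:=\Had_{|(r,s)}\pi^\lambda$ the derivative from
Theorem~\ref{thm:dplan}. Thus $D(h,k)$ is the unique summable array of the form
$\pi^\lambda(r,s)\odot(f\oplus g)$ with marginals $h$ and $k$.

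\begin{theorem}[Limit law for the EROT plan]\label{thm:plan}
Let $c$ satisfy \eqref{eq:dom}. The following limits hold in
$\ell^1_{w_\X\oplus w_\Y}(\X\times\Y)$, and hence in
$\ell^1_{\C_\X\oplus\C_\Y}(\X\times\Y)$.
\begin{enumerate}
\item[(i)] (One sample from $r$) If $\sum_xw_\X(x)\sqrt{r_x}<\infty$ and
$\ip{w_\Y\phi_\Y}s<\infty$, then
\[
 \sqrt n\big(\pi^\lambda(\hat r_n,s)-\pi^\lambda(r,s)\big)\weak D(G_r,0).
\]
\item[(ii)] (One sample from $s$) If $\ip{w_\X\phi_\X}r<\infty$ and
$\sum_yw_\Y(y)\sqrt{s_y}<\infty$, then
\[
 \sqrt m\big(\pi^\lambda(r,\hat s_m)-\pi^\lambda(r,s)\big)\weak D(0,G_s).
\]
\item[(iii)] (Two samples) If $\sum_xw_\X(x)\sqrt{r_x}<\infty$ and
$\sum_yw_\Y(y)\sqrt{s_y}<\infty$, then
\[
 \sqrt{\frac{nm}{n+m}}\big(\pi^\lambda(\hat r_n,\hat s_m)-\pi^\lambda(r,s)\big)
 \weak D\big(\sqrt\delta\,G_r,\sqrt{1-\delta}\,G_s\big).
\]
\end{enumerate}
All three limits are centered Gaussian. If $\Sigma(r|s)$ and $\Sigma(s|r)$
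denote the covariances in (i) and (ii), the covariance in (iii) is
$\delta\Sigma(r|s)+(1-\delta)\Sigma(s|r)$.
\end{theorem}

\begin{proof}
Since $\phi_\X\le w_\X$ and $\phi_\Y\le w_\Y$, Lemma~\ref{lem:clt} shows that
$\ip{w_\X\phi_\X}r+\ip{w_\Y\phi_\Y}s<\infty$ in all three cases. So
Theorem~\ref{thm:dplan} applies, and the delta method turns
Lemma~\ref{lem:clt} and \eqref{eq:joint} into the stated limits. They are
centered Gaussian because $D$ is bounded and linear. The last assertion follows
from the independence of $G_r$ and $G_s$.
\end{proof}

\begin{remark}[Comparison with HKM]
The hypotheses of Theorem 3.2 of HKM contain those of Theorem~\ref{thm:value},
with second moments in place of some first moments. In their Theorem 3.5,
$\phi_\X$ is bounded. Then $w_\X$ and $w_\X\phi_\X$ are at most a constant
multiple of $\C_\X$, while $w_\Y\le w_\Y\phi_\Y\le2\C_\Y\phi_\Y^4$ always holds.
So each of their three cases is contained in the corresponding case of
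Theorem~\ref{thm:plan}. Their assertion that $G_s$ is tight in
$\ell^1_{\C_\Y\phi_\Y^4}$ is Lemma~\ref{lem:clt} for that weight. Their explicit
formula for $D$ is recovered in Remark~\ref{rem:formula}.
\end{remark}

\begin{remark}[Sinkhorn cost]
Since $|c|\le\C_\X\oplus\C_\Y$, the functional $\ip c\cdot$ is continuous on
$\ell^1_{w_\X\oplus w_\Y}$. Hence the empirical version of the Sinkhorn cost
$\ip c{\pi^\lambda(r,s)}$ is asymptotically normal in each case of
Theorem~\ref{thm:plan}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Bounded Costs}
For bounded $c$ all weights can be taken constant. Both theorems then require
only that each sampled measure satisfies the Borisov--Dudley--Durst condition
$\sum_x\sqrt{r_x}<\infty$, as in HKM.

\subsection{Squared Distance on the Integers}
Let $\X=\Y=\mathbb Z$ and $c(x,y)=(x-y)^2$. If $\phi_\X$ were bounded for some
dominating functions, then $c(x,1)-c(x,0)=1-2x$ would be bounded by
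\eqref{eq:dom}. So the plan theorem of HKM does not apply to measures with full
support. Take $c^-_\X=c^-_\Y=0$, $c_\X^+(x)=2x^2$ and $c_\Y^+(y)=2y^2$. Then
Theorem~\ref{thm:plan}(iii) applies whenever
\[
 \sum_{x\in\mathbb Z}e^{2x^2/\lambda}\big(\sqrt{r_x}+\sqrt{s_x}\big)<\infty.
\]
This includes discrete Gaussian laws proportional to $e^{-\gamma(x-\mu)^2}$ with
$\gamma>4/\lambda$.

\section{Sensitivity Analysis}\label{sec:sens}

The statements of this section are deterministic, and are proved in
Appendix~\ref{app:sens}. The measures $r,s$ have full support, but their
perturbations $r_n,s_n$ need not. We write $\pi,\alpha,\beta$ for the plan and
potentials of $(r,s)$, and $\pi_n,\alpha_n,\beta_n$ for those of $(r_n,s_n)$.
When $r_n\to r$ and $s_n\to s$, we discard finitely many $n$ so that
$r_{n,x_1}s_{n,y_1}>0$, and we normalize the potentials by
\begin{equation}\label{eq:norm}
 \beta_{n,y_1}=\beta_{y_1}=0.
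\end{equation}

\subsection{Continuity of the Potentials}

\begin{proposition}[Convergence and upper bounds]\label{prop:cont}
Let $(r_n,s_n)$ and $(r,s)$ be admissible, with $r_n\to r$ and $s_n\to s$ in
$\ell^1$. Then $\alpha_n\to\alpha$ and $\beta_n\to\beta$ pointwise, and there is
a constant $L$ such that
\[
 \alpha_n\le c_\X^++L\quad\text{and}\quad\beta_n\le c_\Y^++L
 \qquad\text{for all }n.
\]
\end{proposition}

The proof uses that the product form \eqref{eq:form} is preserved under limits.
This is the countable case of the cyclical invariance argument of \citet{GNB}.

\subsection{Hadamard Differentiability of the Value}

\begin{theorem}[Derivative of the EROT value]\label{thm:dvalue}
Assume $\ip{\C_\X}r+\ip{\C_\Y+\phi_\Y}s<\infty$ and put
$\SC:=\{s'\in\PC(\Y):\ip{\C_\Y+\phi_\Y}{s'}\le\ip{\C_\Y+\phi_\Y}s+1\}$.
\begin{enumerate}
\item[(i)] The function $\alpha/\C_\X$ is bounded. Let
$r_n=r+t_nh_n\in\PC(\X)$ with $0<t_n\to0$ and $h_n\to h$ in $\ell^1_{\C_\X}$,
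and let $s_n\in\SC$ with $s_n\to s$ in $\ell^1$. Then
\[
 \frac{\EROT(r_n,s_n)-\EROT(r,s_n)}{t_n}\to\ip\alpha h.
\]
\item[(ii)] If also
$\ip{\tilde\C_\X+\tilde\phi_\X}r+\ip{\tilde\C_\Y}s<\infty$, then
$\beta/\tilde\C_\Y$ is bounded, and $\EROT$, as a map on
$(\PC(\X)\cap\ell^1_{\C_\X})\times(\SC\cap\ell^1_{\tilde\C_\Y})$, is Hadamard
differentiable at $(r,s)$ tangentially to $T$ with derivative
$(h,k)\mapsto\ip\alpha h+\ip\beta k$.
\end{enumerate}
\end{theorem}

Here we keep the idea of \citet{Mena} and HKM (Lemma 5.1), who enclose the
increment of the value between two linear terms. The gain is that
Proposition~\ref{prop:cont} needs only convergence in $\ell^1$, which removes
the auxiliary Donsker classes of HKM.

\subsection{Hadamard Differentiability of the Plan}

\begin{theorem}[Derivative of the EROT plan]\label{thm:dplan}
Assume $\ip{w_\X\phi_\X}r+\ip{w_\Y\phi_\Y}s<\infty$. Then
\[
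 \pi^\lambda\colon(\PC(\X)\cap\ell^1_{w_\X})\times(\PC(\Y)\cap\ell^1_{w_\Y})
 \to\ell^1_{w_\X\oplus w_\Y}(\X\times\Y)
\]
is Hadamard differentiable at $(r,s)$ tangentially to $T$. Its derivative
$D(h,k)$ is the unique summable array that has marginals $h,k$ and is of the
form $\pi\odot(f\oplus g)$ for real functions $f,g$.
\end{theorem}

\begin{remark}[On the method]
We divide \eqref{eq:product} by the sum of $t_n$ and the norms of the increments
of $a$ and $b$, so no Lipschitz estimate is needed in advance. This
normalization is borrowed from the Riesz theory of compact operators. For
bounded costs, compactness and injectivity were combined by \citet{CL}, who
invert the linearized equations \eqref{eq:schr} by the Fredholm alternative. We
apply compactness to the increments themselves, and the bilinear form of the
plan is what makes this possible for unbounded costs.
\end{remark}

\section{Discussion}\label{sec:disc}

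HKM assume that $\phi_\X$ is bounded in order to sum a Neumann series, and they
ask in their Section 6 whether the limit law for the plan holds without this
assumption. Theorem~\ref{thm:plan} shows that it does, under summability
conditions that treat the two marginals alike. They also ask whether the
exponential weights can be omitted altogether. We lower the powers of these
weights, but do not answer that question. Since our argument rests on
compactness, it gives no explicit bound for the norm of $D$ and says nothing
about the regime $\lambda\searrow0$.

\appendix

\section{Proofs for Sections \ref{sec:prelim} and \ref{sec:main}}
\label{app:easy}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
Since $\arctan$ is bounded and $\xi$ has zero marginals,
\[
 \sum_{x,y}(\arctan f_x+\arctan g_y)\,\xi_{xy}=0.
\]
Since $\arctan$ is odd and strictly increasing, the bracket has the sign of
$f_x+g_y$. So every term with $\xi_{xy}\ne0$ is positive, and there can be no
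such term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
First, $\ip{w^2}r\le(\sum_xw(x)\sqrt{r_x})^2<\infty$. Let $G_r$ be a centered
Gaussian sequence with the stated covariance, and let $Z$ be either $G_r$ or
$\sqrt n(\hat r_n-r)$. Then $\mathbb E|Z_x|\le\sqrt{r_x}$. Hence $Z\in\ell^1_w$
almost surely, and truncation to the first $l$ coordinates changes $Z$ by at
most $\sum_{i>l}w(x_i)\sqrt{r_{x_i}}$ in expected norm. This bound does not
depend on $n$ and tends to zero as $l\to\infty$. For fixed $l$ the truncations
converge weakly by the multivariate central limit theorem. Testing against
bounded Lipschitz functions gives the claimed convergence.

The limit is tight because $\ell^1_w$ is Polish, and it is Gaussian as the
almost sure limit of its truncations. Its coordinates sum to zero by the
portmanteau theorem.
\end{proof}

\section{Proofs for Section \ref{sec:sens}}\label{app:sens}

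Dividing $c$ and its dominating functions by $\lambda$ turns the regularization
parameter into $1$. This preserves the plan, divides the value and the
potentials by $\lambda$, and replaces each weight by an equivalent one. We
therefore take $\lambda=1$ and write $E$ for the EROT value.

\subsection{Continuity of the Potentials}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
\emph{Step 1 - Convergence of the plans.}
Let $\pi'$ be a pointwise limit of a subsequence of $(\pi_n)$. Each row of
$\pi_n$ is dominated by $s_n$ and each column by $r_n$, so $\pi'\in\Pi(r,s)$ by
(D). By \eqref{eq:form}, the identity
\begin{equation}\label{eq:rank}
 R_{xy}R_{x'y'}=R_{xy'}R_{x'y}\qquad\text{for all }x,x',y,y'
\end{equation}
holds for $R=e^c\odot\pi$ and for $R=e^c\odot\pi_n$, and hence for
$R=e^c\odot\pi'$. Given $x,y$, full support provides $x',y'$ with
$\pi'_{xy'}\pi'_{x'y}>0$, so \eqref{eq:rank} gives $\pi'_{xy}>0$.

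Thus $\pi'/\pi$ is positive and satisfies \eqref{eq:rank}. Taking
$(x',y')=(x_1,y_1)$ shows that $\log(\pi'/\pi)=f\oplus g$ for some $f,g$.
Lemma~\ref{lem:sign}, applied to $\pi'-\pi$, yields $\pi'=\pi$. As
$0\le\pi_n\le1$, it follows that $\pi_n\to\pi$ pointwise.

\emph{Step 2 - Convergence and bounds for the potentials.}
By Step 1 and \eqref{eq:form},
$\alpha_{n,x}+\beta_{n,y}\to\alpha_x+\beta_y$ for all $x,y$. With
\eqref{eq:norm} this gives $\alpha_n\to\alpha$, and then $\beta_n\to\beta$.
Keeping a single term of each sum in \eqref{eq:schr}, we obtain
\[
 \alpha_{n,x}\le c(x,y_1)-\log s_{n,y_1},\qquad
 \beta_{n,y}\le c(x_1,y)-\alpha_{n,x_1}-\log r_{n,x_1}.
\]
The three subtracted sequences converge, so the bounds follow from
\eqref{eq:dom}.
\end{proof}

\subsection{Hadamard Differentiability of the Value}

\begin{proof}[Proof of Theorem \ref{thm:dvalue}]
For (i), let $(\alpha'_n,\beta'_n)$ be the potentials of $(r,s_n)$, normalized
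as in \eqref{eq:norm}. By Proposition~\ref{prop:cont}, both $\alpha_n$ and
$\alpha_n'$ tend to $\alpha$ pointwise. Inserting the upper bound for $\beta_n$
into \eqref{eq:schr} gives the left half of
\[
 c_\X^--L-\log\ip{\phi_\Y}{s_n}\le\alpha_n\le c_\X^++L,
\]
and the same argument applies to $\alpha'_n$. Since $s_n\in\SC$, the functions
$|\alpha_n|$, $|\alpha'_n|$ and $|\alpha|$ are bounded by a fixed multiple of
$\C_\X$.

By \eqref{eq:schr}, the array
$e^{\alpha'_n\oplus\beta'_n-c}\odot(r_n\otimes s_n)$ has row sums $r_n$, so it
is a probability measure. The relative entropy of $\pi_n$ with respect to it is
nonnegative. In view of \eqref{eq:value}, this says
\[
 0\le\ip{\alpha_n-\alpha'_n}{r_n}+\ip{\beta_n-\beta'_n}{s_n}
 =E(r_n,s_n)-E(r,s_n)-\ip{\alpha'_n}{r_n-r}.
\]
Together with the same inequality with $r_n$ and $r$ exchanged, we get
\[
 \ip{\alpha'_n}{h_n}\le\frac{E(r_n,s_n)-E(r,s_n)}{t_n}\le\ip{\alpha_n}{h_n}.
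\]
Both bounds tend to $\ip\alpha h$ by (D). This proves (i). The normalization of
$\alpha$ does not matter, because $h$ sums to zero.

For (ii), split $E(r_n,s_n)-E(r,s)$ into $E(r_n,s_n)-E(r,s_n)$ and
$E(r,s_n)-E(r,s)$. Part (i) applies to the first difference. It also applies to
the second, with $\X$ and $\Y$ exchanged, the second collection of dominating
functions, and the constant sequence $r$.
\end{proof}

\subsection{Hadamard Differentiability of the Plan}

\begin{proof}[Proof of Theorem \ref{thm:dplan}]
Let $r_n=r+t_nh_n$ and $s_n=s+t_nk_n$ be probability measures, where
$0<t_n\to0$, $h_n\to h$ in $\ell^1_{w_\X}$ and $k_n\to k$ in $\ell^1_{w_\Y}$.

\emph{Step 1 - The product rule.}
Put
\[
 K:=e^{c_\X^-\oplus c_\Y^--c},\quad
 u_n:=e^{\alpha_n-c_\X^-},\quad v_n:=e^{\beta_n-c_\Y^-},\quad
 a_n:=u_nr_n,\quad b_n:=v_ns_n,
\]
and define the strictly positive vectors $u,v,a,b$ from $(r,s)$ in the same way.
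Then $0<K\le1$, and \eqref{eq:form} and \eqref{eq:schr} become
\[
 \pi_n=K\odot(a_n\otimes b_n),\qquad Kb_n=1/u_n,\qquad K^\top a_n=1/v_n.
\]
By Proposition~\ref{prop:cont}, $u_n\to u$ and $v_n\to v$ pointwise, with
$u_n\le e^L\phi_\X$ and $v_n\le e^L\phi_\Y$. So $a_n\to a$ and $b_n\to b$ in
$\ell^1$ by (D). In particular $Kb_n$ and $K^\top a_n$ are finite. The
assumption of the theorem gives $a\in\ell^1_{w_\X}$ and $b\in\ell^1_{w_\Y}$.

Let $\varepsilon_n:=t_n+\norm{a_n-a}+\norm{b_n-b}$ and
\[
 \theta_n:=\frac{t_n}{\varepsilon_n},\quad
 p_n:=\frac{a_n-a}{\varepsilon_n},\quad
 q_n:=\frac{b_n-b}{\varepsilon_n},\quad
 \xi_n:=\frac{\pi_n-\pi}{\varepsilon_n},
\]
so that $\theta_n+\norm{p_n}+\norm{q_n}=1$. The product rule
\eqref{eq:product} and its sum over $y$ read
\begin{equation}\label{eq:exact}
 \xi_n=K\odot(p_n\otimes b_n+a\otimes q_n),\qquad
 \theta_nh_n=p_n/u_n+a\,(Kq_n).
\end{equation}
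Since $\theta_n\le1$ and $K|q_n|\le\norm{q_n}\le1$, the second identity gives
$|p_n|/u_n\le|h_n|+a$. Therefore
\begin{equation}\label{eq:rows}
 |p_n|\le e^L\phi_\X\,(|h_n|+a),\qquad
 \sum_y|\xi_{n,xy}|\le|h_{n,x}|+2a_x.
\end{equation}
Exchanging rows and columns in this argument gives
\begin{equation}\label{eq:cols}
 |q_n|\le e^L\phi_\Y\,(|k_n|+b),\qquad
 \sum_x|\xi_{n,xy}|\le|k_{n,y}|+2b_y.
\end{equation}

\emph{Step 2 - Compactness.}
The bounds for $|p_n|$ and $|q_n|$ converge in $\ell^1$, because
$\phi_\X\le w_\X$ and $\phi_\Y\le w_\Y$. By (D), every subsequence has a further
subsequence along which $\theta_n\to\theta$, and $p_n\to p$ and $q_n\to q$ in
$\ell^1$. Then $\theta+\norm p+\norm q=1$, and by \eqref{eq:exact}
\[
 \xi_n\to\xi:=K\odot(p\otimes b+a\otimes q)
 =\pi\odot\Big(\frac pa\oplus\frac qb\Big)\qquad\text{in }\ell^1(\X\times\Y).
\]
In particular, $\xi$ has marginals $\theta h$ and $\theta k$.

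The row sums of $|\xi_n-\xi|$ tend to zero pointwise, and by \eqref{eq:rows}
they are at most $|h_n|+|h|+4a$. By (D) they tend to zero in $\ell^1_{w_\X}$.
Likewise, by \eqref{eq:cols}, the column sums tend to zero in $\ell^1_{w_\Y}$.
Together these two facts say that $\xi_n\to\xi$ in $\ell^1_{w_\X\oplus w_\Y}$.

\emph{Step 3 - Identification of the limit.}
Suppose that $\theta=0$. Then Lemma~\ref{lem:sign} gives $\xi=0$, that is,
$p_x/a_x+q_y/b_y=0$ for all $x,y$. By \eqref{eq:norm} we have
$v_{n,y_1}=v_{y_1}$, so $q_{y_1}=\lim v_{y_1}\theta_nk_{n,y_1}=0$. Hence $p=0$,
and then $q=0$. This contradicts $\theta+\norm p+\norm q=1$.

Thus $\theta>0$, and along the subsequence
$(\pi_n-\pi)/t_n=\xi_n/\theta_n\to\xi/\theta$. This limit is summable, has the
form $\pi\odot(f\oplus g)$ and has marginals $h,k$. By Lemma~\ref{lem:sign},
applied to a difference, only one array has these three properties. Call it
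$D(h,k)$. The whole sequence $(\pi_n-\pi)/t_n$ therefore converges to $D(h,k)$
in $\ell^1_{w_\X\oplus w_\Y}$.

\emph{Step 4 - $D$ is a bounded linear map on $T$.}
Every $(h,k)\in T$ arises from perturbations as above. Indeed,
$((r+t_nh)^+-r)/t_n$ is dominated by $|h|$ and tends to $h$ pointwise, because
$r>0$. It thus tends to $h$ in $\ell^1_{w_\X}$. As $h$ sums to zero,
$(r+t_nh)^+$ has mass $1+o(t_n)$. Dividing by this mass gives $r_n\in\PC(\X)$
with $(r_n-r)/t_n\to h$ in $\ell^1_{w_\X}$. The same construction works for $k$.

So $D$ is defined on the Banach space $T$, and it is linear by the uniqueness in
Step 3. Marginals are continuous in $\ell^1$, and a pointwise limit of functions
of the form $f\oplus g$ is again of this form. Hence the graph of $D$ is closed,
and $D$ is bounded by the closed graph theorem.
\end{proof}

\begin{remark}[The formula of HKM]\label{rem:formula}
The following computation is not needed for the limit laws. Passing to the limit
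in \eqref{eq:exact} and in its counterpart for columns gives
\[
 D(h,k)=\pi\odot\big((h/r-F)\oplus(k/s-H)\big),\qquad
 F:=u\,(Kq)/\theta,\quad H:=v\,(K^\top p)/\theta.
\]
Here $F/\phi_\X$ and $H/\phi_\Y$ are bounded, and $H_{y_1}=0$ because
$q_{y_1}=\theta v_{y_1}k_{y_1}$. For $x\in\X$ and $y\ne y_1$ define
\begin{align*}
 (\mathcal A^\X H)_x&:=\sum_{y'\ne y_1}\frac{\pi_{xy'}}{r_x}H_{y'},&
 (\mathcal B^\X k)_x&:=\sum_{y'}\frac{\pi_{xy'}}{r_xs_{y'}}k_{y'},\\
 (\mathcal A^\Y F)_y&:=\sum_{x'}\frac{\pi_{x'y}}{s_y}F_{x'},&
 (\mathcal B^\Y h)_y&:=\sum_{x'}\frac{\pi_{x'y}}{r_{x'}s_y}h_{x'}.
\end{align*}
The marginal conditions on $D(h,k)$ then read
$F+\mathcal A^\X H=\mathcal B^\X k$ and $\mathcal A^\Y F+H=\mathcal B^\Y h$. If
$\phi_\X$ is bounded, then $F$ is bounded, and
\[
 \frac{\pi_{xy_1}}{r_x}=\frac{K_{xy_1}b_{y_1}}{(Kb)_x}
 \ge\frac{b_{y_1}}{\norm b\,\phi_\X(x)\phi_\Y(y_1)}
\]
is bounded away from zero. So $\mathcal A^\X\mathcal A^\Y$ has norm less than
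one on $\ell^\infty(\X)$, and
\[
 F=(\mathrm{Id}-\mathcal A^\X\mathcal A^\Y)^{-1}
 (\mathcal B^\X k-\mathcal A^\X\mathcal B^\Y h),\qquad
 H=\mathcal B^\Y h-\mathcal A^\Y F.
\]
This is the representation which HKM state in block form in their Theorem 5.8.
\end{remark}

\end{document}
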